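\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\disc}{disc}

\title{Denser infinite $B_h$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $h\ge3$ we construct an infinite $B_h$ set $A\subseteq\N$ with
$\limsup A(x)/x^{1/h}=K_h^{-1/h}$, where $K_3=5$, $K_4=10$, and in general
$K_h=\frac34h^2-\frac12h+O(1)$. The best previous result, due to Wang and
Yang, has $h^2$ in place of $K_h$, and the improvement is strict for every
$h\ge3$. The set can contain any prescribed finite $B_h$ set. We also
construct $B_h$ sets in $\N^d$ with $\limsup A(x)/x^{d/h}>0$ for all $d\ge2$
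and $h\ge3$, settling a problem noted by O'Bryant.
\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\Z^d$ is a \emph{$B_h$ set} if distinct multisets of $h$
elements of $A$ have distinct sums. By padding, it is then a $B_r$ set for
each $r\le h$. Let $\N=\{1,2,\dots\}$, and for $A\subseteq\N^d$ put
$A(x)=|A\cap[1,x]^d|$. Counting sums gives $A(x)=O(x^{d/h})$ for every $B_h$
set. We ask how large $\limsup A(x)/x^{d/h}$ can be.

\subsection*{Previous results}
For $d=1$ and $h=2$, Kr\"uckeberg \cite{Kr} attained $2^{-1/2}$. For $d=1$ and
$h\ge3$, the existence of a positive upper limit was left open by Cilleruelo
and Nathanson \cite{CN}. It was established by Wang and Yang \cite{WY}, who
first attained $1/h$ and then $h^{-2/h}$. Their Theorem~1.1 states that for
$0<c\le h^{-2/h}$, every finite $B_h$ set extends to a $B_h$ set for which
$A(x)/x^{1/h}$ has upper limit $c$ and lower limit $0$. They also find such
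extensions inside sets of density one, and such extensions that are maximal.
To our knowledge $h^{-2/h}$ is the largest constant previously obtained. For
$d\ge2$ and $h\ge3$, O'Bryant \cite{OB} notes that he knows of no example
with a positive upper limit.

\subsection*{New results}
For $h\ge3$ define
\begin{equation}\label{eq:K}
 K_h=h(h-1)-\max\{uv:\ u,v\in\N,\ u+v=h-1,\ \gcd(u,v)=1\}.
\end{equation}
Clearly $K_h<h^2$. Explicitly, $K_3=5$, and for $h\ge4$,
\[
 4K_h=\begin{cases}
 3h^2-2h,& h\text{ even},\\
 3h^2-2h+3,& h\equiv1\pmod4,\\
 3h^2-2h+15,& h\equiv3\pmod4.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Let $h\ge3$ and $d\ge1$, let $A_0\subseteq\N^d$ be a finite $B_h$ set, and let
$0<c\le(h^{d-1}K_h)^{-1/h}$. There is an infinite $B_h$ set $A$ with
$A_0\subseteq A\subseteq\N^d$ such that
\[
 \limsup_{x\to\infty}\frac{A(x)}{x^{d/h}}=c,\qquad
 \liminf_{x\to\infty}\frac{A(x)}{x^{d/h}}=0.
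\]
In particular, in $\N$ every $0<c\le K_h^{-1/h}$ is attained.
\end{theorem}

For $d=1$ the largest attained values of $c$ compare as follows.
\[
\begin{array}{c|cccc}
 h&3&4&5&6\\ \hline
 \text{Wang--Yang}&9^{-1/3}\approx0.481&16^{-1/4}=0.500
   &25^{-1/5}\approx0.525&36^{-1/6}\approx0.550\\
 \text{Theorem \ref{thm:main}}&5^{-1/3}\approx0.585&10^{-1/4}\approx0.562
   &17^{-1/5}\approx0.567&24^{-1/6}\approx0.589
\end{array}
\]
The two supplements mentioned above also hold in the larger range.

\begin{theorem}\label{thm:supp}
In Theorem~\ref{thm:main} one may require either one of the following.
\begin{enumerate}
\item[(a)] If $d=1$, the set $A$ is maximal among the $B_h$ subsets of $\N$.
\item[(b)] $A\subseteq\Omega$, where $\Omega\subseteq\N^d$ is any given set
containing $A_0$ with $\Omega(x)/x^d\to1$.
\end{enumerate}
\end{theorem}

We do not claim that these constants are optimal, and we obtain nothing new
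for $h=2$.

\subsection*{Method}
Take $d=1$. We must adjoin a block of $q$ new elements to a fixed finite set
of old ones. As in \cite{WY}, each new element has a low digit and a high
digit, and sums of fewer than $h$ new elements are identified by the high
digits alone. In \cite{WY} one factor $h$ in length is spent on preventing
carries. A second factor $h$ is spent on a large translation, which reveals
how many new terms a sum contains. We introduce two changes.

First, we use no large translation. The low digit is confined to an arc of
relative length about $1/K_h$, positioned so as to control the carry and the
number of new terms simultaneously. The position comes from a lattice packing
of triangles (Section~\ref{sec:lattice}); for the general connection between
$B_h$ sets and packings of simplices, see \cite{KT}.

Second, the arc is too long to exclude one type of relation, in which $h$ new
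terms equal one new term plus $h-1$ old terms. We exclude these relations
algebraically (Section~\ref{sec:algebra}). Our digits are those of a
Bose--Chowla logarithm \cite{BC} in a characteristic dividing $h(h-1)$, and
such a relation would produce a split polynomial whose discriminant is a
nonsquare. The special behaviour of discriminants in families with a fixed
derivative is familiar from work on the M\"obius function of $\F_q[X]$
\cite{CCG,SS}.

Throughout, $h\ge3$ is fixed, $K=K_h$, and $u,v$ attain the maximum in
\eqref{eq:K}.

\section{A lattice lemma}\label{sec:lattice}

\begin{lemma}\label{lem:lattice}
There is an integer $t$ with $0\le t<K$ and $(h-1)t\equiv-u\pmod K$ such that
the only integer solutions of
\[
 0\le j\le h-1,\qquad -h<y<h-j,\qquad y\equiv jt\pmod K
\]
are $(j,y)=(0,0)$ and $(j,y)=(h-1,-u)$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ generated by $(u,h-u)$ and $(v,-h)$ has index
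$uh+v(h-u)=K$ in $\Z^2$. Since $\gcd(u,v)=1$, it contains a vector $(1,t)$.
The map $(j,y)\mapsto y-jt$ identifies $\Z^2/\Z(1,t)$ with $\Z$, so
\[
 \Lambda=\{(j,y):y\equiv jt\pmod K\}.
\]
We may reduce $t$ modulo $K$. The sum of the generators is $(h-1,-u)$, which
gives the stated congruence.

Write a solution as $(j,y)=\alpha(u,h-u)+\beta(v,-h)$ with
$\alpha,\beta\in\Z$. If $\alpha\ge1$ and $\beta\le0$, then
$j+y=\alpha h-\beta(h-v)\ge h$, which is excluded. If $\alpha\le0$ and
$\beta\ge1$, then $y\le-h$, which is also excluded. If $\alpha,\beta\le0$,
then $j\ge0$ forces $\alpha=\beta=0$. If $\alpha,\beta\ge1$, then $j\le u+v$
forces $\alpha=\beta=1$.
\end{proof}

Fix this $t$, and define the integer $\kappa$ by
\begin{equation}\label{eq:kappa}
 (h-1)t+K\kappa=-u.
\end{equation}
For example, $h=3$ gives $u=v=1$, $K=5$, $t=2$ and $\kappa=-1$.

\section{The digits}\label{sec:algebra}

Let $h^*\ge3$ be the odd one of $h-1$ and $h$, and let $p$ be a prime factor
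of $h^*$. Let $\mathcal Q$ be the infinite set of powers $q>1$ of $p$ that are
congruent to $1$ modulo the largest divisor of $h(h-1)$ coprime to $p$. For
$q\in\mathcal Q$ put
\[
 M=\frac{q^h-1}{q-1}=1+q+\dots+q^{h-1}.
\]
We have $M\equiv1\pmod p$, and $M\equiv h\equiv1$ modulo every prime factor of
$h-1$ other than $p$. Hence
\begin{equation}\label{eq:coprime}
 \gcd(M,h-1)=1.
\end{equation}

We use the following standard results.
\begin{enumerate}
\item[(F1)] \emph{Specialization} \cite[Ch.~VII, \S2]{La}. Let
$F\in\overline{\F}_p[U_1,\dots,U_m][X]$ be monic in $X$. Substitute for the
$U_i$ elements of a field $\mathbb L\supseteq\overline{\F}_p$. If the
resulting polynomial is separable, then so is $F$, and the Galois group of the
former over $\mathbb L$ embeds, as a permutation group, in that of $F$ over
$\overline{\F}_p(U_1,\dots,U_m)$.
\item[(F2)] \emph{Jordan's theorem} \cite[Theorem~13.9]{Wi}. A primitive
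permutation group of degree $h$ that contains a cycle of prime length at most
$h-3$ contains the alternating group.
\item[(F3)] \emph{Chebotarev's theorem} \cite[Proposition~3.1]{BBR}. Let
$F\in\F_p[U_1,\dots,U_m][X]$, $m\ge2$, be separable of degree $h$ in $X$, with
Galois group the full symmetric group over $\overline{\F}_p(U_1,\dots,U_m)$.
For powers $q$ of $p$, it has $q^m/h+O_F(q^{m-1/2})$ specializations over
$\F_q$ that are irreducible of degree $h$.
\item[(F4)] \emph{Weil's bound} \cite[Theorem~5.41]{LN}. Let $\chi$ be the
quadratic character of $\F_q$. If $R\in\F_q[X]$ is not a constant multiple of
a square, then $|\sum_{\mu\in\F_q}\chi(R(\mu))|\le(\deg R-1)\sqrt q$.
\end{enumerate}
The first three are needed only when $h$ is odd and composite.

\begin{lemma}\label{lem:f}
For all large $q\in\mathcal Q$ there is a monic irreducible $f\in\F_q[X]$ of
degree $h$ with $f''=0$.
\end{lemma}

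\begin{proof}
If $h$ is even, then $p\mid h-1$ and $h\mid q-1$. Take $f=X^h-\gamma$, where
$\gamma$ generates $\F_q^\times$. This is irreducible by Kummer theory. If
$h=p$, take the irreducible Artin--Schreier polynomial $X^p-X-\gamma$, where
$\gamma\in\F_q$ has nonzero trace to $\F_p$.

In the remaining case $h$ is odd and $h=pk$ with $k\ge3$. The polynomial
\[
 F=X^h+\sum_{i=0}^{k-1}(U_i+V_iX)X^{pi}
\]
has second derivative zero. By (F3) it suffices to show that it is separable
and that its Galois group $\Gamma$ over
$\overline{\F}_p(U_0,V_0,\dots,U_{k-1},V_{k-1})$ is the symmetric group.

The specialization $X(X^{h-1}+T)$ over $\overline{\F}_p(T)$ is separable,
since its derivative is $T$. As $p\nmid h-1$, its Galois group is generated by
an $(h-1)$-cycle. By (F1), $F$ is separable and $\Gamma$ contains an
$(h-1)$-cycle, which is an odd permutation. Also $F$ is irreducible, being
monic and linear in $U_0$, so $\Gamma$ is transitive. Thus $\Gamma$ is doubly
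transitive, and hence primitive.

Next consider, over $\mathbb L=\overline{\F}_p(T)((\varepsilon))$, the
specialization
\[
 F_1=X^h-TX^{h-p}-X^{p+1}+(T+\varepsilon)X
    =(X^p-T)(X^{h-p}-X)+\varepsilon X.
\]
A root $\xi$ of $F_1'$ satisfies $\xi^p=T+\varepsilon$, so
$F_1(\xi)=\varepsilon\xi^{h-p}\ne0$. Thus $F_1$ is separable. Modulo
$\varepsilon$ it has $h-p$ simple roots in $\overline{\F}_p$, and these lift
to $\mathbb L$ by Hensel's lemma. The remaining monic factor reduces to
$X^p-T$, which is irreducible over $\overline{\F}_p(T)$, so this factor is
irreducible over $\mathbb L$. The Galois group of $F_1$ therefore fixes $h-p$
roots and is transitive on the other $p$. By Cauchy's theorem it contains a
$p$-cycle, and by (F1) so does $\Gamma$.

Since $p\le h-3$, (F2) shows that $\Gamma$ contains the alternating group. It
also contains an odd permutation, so it is the symmetric group.
\end{proof}

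Put $\sigma=(-1)^{h-1}$. The point of the next lemma is that the discriminant
does not depend on $z$.

\begin{lemma}\label{lem:disc}
Let $f$ be as in Lemma~\ref{lem:f} and let $\lambda,z\in\F_q$. Then
\[
 P_{\lambda,z}=(1-h\lambda)f+\lambda(X+z)f'
\]
is monic of degree $h$, and
$\disc P_{\lambda,z}=(1+\sigma\lambda)^{h^*}\disc f$.
\end{lemma}

\begin{proof}
Write $P=P_{\lambda,z}$. Its coefficient of $X^h$ is
$(1-h\lambda)+h\lambda=1$. Since $f''=0$, we have $P'=(1-(h-1)\lambda)f'$.
Factor $f'=\gamma\prod_{i=1}^k(X-\beta_i)$ over $\overline{\F}_p$, where
$\gamma\ne0$ and $k=\deg f'\ge0$. If $\alpha_1,\dots,\alpha_h$ are the roots
of $P$, then
\[
 (-1)^{h(h-1)/2}\disc P=\prod_{j=1}^hP'(\alpha_j)
 =(1-(h-1)\lambda)^h\,\gamma^h(-1)^{hk}\prod_{i=1}^kP(\beta_i).
\]
Now $P(\beta_i)=(1-h\lambda)f(\beta_i)$. Comparison with the case $\lambda=0$
gives
\[
 \disc P=(1-(h-1)\lambda)^h(1-h\lambda)^k\disc f.
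\]
If $h$ is odd, then $p\mid h$ and the multiplier is $(1+\lambda)^h$. If $h$ is
even, then $h\equiv1\pmod p$ and $k=h-1$, so the multiplier is
$(1-\lambda)^{h-1}$.
\end{proof}

\begin{lemma}\label{lem:weil}
Fix $w\in\N$. For all large $q\in\mathcal Q$, all $\delta\in\F_q^\times$ and
all $W\subseteq\F_q^\times$ with $|W|\le w$, there are at least $2^{-w-1}q$
elements $\mu\in\F_q^\times$ such that $\delta(1+\omega\mu^{h-1})$ is a
nonsquare for every $\omega\in W$.
\end{lemma}

\begin{proof}
The polynomials $R_\omega=\delta(1+\omega X^{h-1})$, $\omega\in W$, are
pairwise coprime. Each of their roots has multiplicity equal to the largest
power of $p$ dividing $h-1$, which is odd. So no nonempty product of distinct
$R_\omega$ is a constant multiple of a square. Expanding and using (F4), we
get
\[
 \sum_{\mu\in\F_q}\prod_{\omega\in W}\bigl(1-\chi(R_\omega(\mu))\bigr)
 =q+O_{h,w}(\sqrt q).
\]
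The value $\mu=0$ and the roots of the $R_\omega$ contribute $O_{h,w}(1)$. Any
other $\mu$ contributes $2^{|W|}\le2^w$ if it has the required property, and
$0$ otherwise.
\end{proof}

Given multisets $Z,Z'$ of elements of $\F_q$ and a function
$\phi:\F_q\to\Z$, write
\[
 \Delta\phi=\sum_{z\in Z}\phi(z)-\sum_{z\in Z'}\phi(z).
\]

\begin{proposition}\label{prop:digits}
Fix $w\in\N$. For all large $q\in\mathcal Q$ and every $E\subseteq\Z$ with
$|E|\le w$, there are maps $a:\F_q\to\{0,\dots,q-2\}$ and
$b:\F_q\to\{0,\dots,M-1\}$ with the following properties.
\begin{enumerate}
\item[(i)] If $|Z|=|Z'|<h$ and $\Delta b=0$, then $Z=Z'$.
\item[(ii)] If $|Z|=|Z'|=h$ and $\Delta a=\Delta b=0$, then $Z=Z'$.
\item[(iii)] If $|Z|=h$, $|Z'|=1$ and $\Delta b=\kappa$, then
$\Delta a\notin E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{lem:f} and a root $\theta\in\F_{q^h}$ of $f$. Both
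$f'(\theta)$ and $\disc f$ are nonzero. Let $g$ be any generator of
$\F_{q^h}^\times$, so that $\eta=g^M$ generates $\F_q^\times$. The group
$G=\F_{q^h}^\times/\F_q^\times$ has order $M$. By \eqref{eq:coprime}, every
element of $G$ is an $(h-1)$th power. Hence there are
$\tau\in\F_{q^h}^\times$ and $\nu\in\F_q^\times$ with
\begin{equation}\label{eq:tau}
 \tau^{h-1}g^\kappa=\nu f'(\theta).
\end{equation}
Let $\mu$ be any element supplied by Lemma~\ref{lem:weil} for
$\delta=\disc f$ and $W=\{\sigma\nu\eta^i:i\in E\}$. For each $z\in\F_q$ there
are unique $a(z),b(z)$ in the stated ranges with
\begin{equation}\label{eq:digits}
 \theta+z=\mu\tau\,g^{Ma(z)+b(z)}=\mu\tau\,\eta^{a(z)}g^{b(z)}.
\end{equation}
Put $P=\prod_{z\in Z}(X+z)$ and $Q=\prod_{z\in Z'}(X+z)$. Then
\begin{equation}\label{eq:PQ}
 P(\theta)=(\mu\tau)^{|Z|-|Z'|}\eta^{\Delta a}g^{\Delta b}Q(\theta).
\end{equation}

In cases (i) and (ii), the polynomial $P-\eta^{\Delta a}Q\in\F_q[X]$ has
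degree less than $h$ and vanishes at $\theta$, so it is zero. Since $P$ and
$Q$ are monic, $P=Q$, and so $Z=Z'$.

In case (iii) let $Z'=\{z\}$ and $\lambda=\mu^{h-1}\nu\eta^{\Delta a}\in\F_q$.
Equations \eqref{eq:tau} and \eqref{eq:PQ} give
\[
 P(\theta)=\lambda(\theta+z)f'(\theta)=P_{\lambda,z}(\theta).
\]
Both $P$ and $P_{\lambda,z}$ are monic of degree $h$, so they are equal.
Suppose that $\Delta a\in E$. By the choice of $\mu$, the element
$(1+\sigma\lambda)\disc f$ is a nonsquare. As $h^*$ is odd,
Lemma~\ref{lem:disc} shows that $\disc P$ is a nonsquare. But all roots of $P$
lie in $\F_q$, so $\disc P$ is a square, possibly zero. This contradiction
proves (iii).
\end{proof}

\section{Adjoining a dense block}

\begin{proposition}\label{prop:block}
Fix $n\in\N$, a $B_h$ set $S\subseteq\{1,\dots,n\}^d$ and an integer $D>hn$.
For all large $q\in\mathcal Q$ there are $N\in\N$ and
$B\subseteq\{D,\dots,N\}^d$ such that $S\cup B$ is a $B_h$ set, $|B|=q$, and
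\[
 N^d=(1+o(1))\,h^{d-1}Kq^h\qquad(q\to\infty).
\]
\end{proposition}

For $d=1$ the block is simply
$B=\{D+a(z)+(q+D)(t+Kb(z)):z\in\F_q\}$.

\begin{proof}
\emph{Construction.} Put $(\ell_1,t_1)=(K,t)$, and $(\ell_i,t_i)=(h,0)$ for
$2\le i\le d$. Let
\[
 m=\lceil q^{1/d}\rceil,\qquad L=m+D,\qquad
 M_i=\biggl\lceil\frac{(h^{d-1}KM)^{1/d}}{\ell_i}\biggr\rceil,\qquad
 N=L\max_i\ell_iM_i.
\]
Then $m^d\ge q$ and $M_1\cdots M_d\ge M$. Also
$N^d\sim qh^{d-1}KM\sim h^{d-1}Kq^h$. The set
\begin{equation}\label{eq:E}
 E=\Bigl\{Lu+\sum_{i=1}^d\bigl(e_i-(h-1)D\bigr)m^{i-1}:\
   e_i\in\Z,\ |e_i|\le hn\Bigr\}
\end{equation}
has at most $w=(2hn+1)^d$ elements, and $w$ does not depend on $q$. Take $a,b$
from Proposition~\ref{prop:digits} for this $E$, and expand them as
\[
 a=\sum_{i=1}^da_im^{i-1},\qquad b=\sum_{i=1}^db_iM_1\cdots M_{i-1},
 \qquad 0\le a_i<m,\quad 0\le b_i<M_i.
\]
Let $B=\{\mathbf x(z):z\in\F_q\}$, where $\mathbf x(z)$ has coordinates
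\begin{equation}\label{eq:x}
 x_i(z)=D+a_i(z)+L\bigl(t_i+\ell_ib_i(z)\bigr).
\end{equation}
Since $D\le D+a_i(z)<L$ and $0\le t_i<\ell_i$, we have
$D\le x_i(z)<L\ell_iM_i\le N$, and $\mathbf x(z)$ determines both $a(z)$ and
$b(z)$. By property (i) the map $b$ is injective, so $|B|=q$. Note that $B$ is
disjoint from $S$.

\emph{The $B_h$ property.} Consider two equal $h$-term sums from $S\cup B$:
\[
 \sum_{z\in Z}\mathbf x(z)+\sum_{\mathbf s\in Y}\mathbf s
 =\sum_{z\in Z'}\mathbf x(z)+\sum_{\mathbf s\in Y'}\mathbf s,
\]
where $Y,Y'$ are multisets from $S$. We may assume that $r=|Z|\ge r'=|Z'|$. If
$r=0$, then $Y=Y'$ because $S$ is a $B_h$ set. If $r\ge1$ and $r'=0$, the
first coordinate is at least $D$ on the left and at most $hn$ on the right,
which is impossible. So assume $r'\ge1$, and put $j=r-r'\in[0,h-1]$.

Let $e_i$ be the $i$th coordinate of $\sum_{Y'}\mathbf s-\sum_Y\mathbf s$, so
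that $|e_i|\le hn<D$. Put $y_i=jt_i+\ell_i\Delta b_i$. By \eqref{eq:x},
\begin{equation}\label{eq:y}
 Ly_i=e_i-jD-\Delta a_i
 =e_i+\sum_{z\in Z'}(D+a_i(z))-\sum_{z\in Z}(D+a_i(z)).
\end{equation}
The last two sums lie in $[D,r'L)$ and $[D,rL)$ respectively. Therefore
\[
 -h\le-r<y_i<r'\le h-j.
\]
For $i\ge2$ we have $y_i=h\Delta b_i$, so $y_i=\Delta b_i=0$. In particular
$\Delta b=\Delta b_1$. For $i=1$, Lemma~\ref{lem:lattice} leaves two cases.

Suppose that $(j,y_1)=(0,0)$. Then $r=r'$ and $\Delta b=0$. If $r<h$, property
(i) gives $Z=Z'$. If $r=h$, then $Y$ and $Y'$ are empty, so all $e_i$ vanish.
Then \eqref{eq:y} gives $\Delta a=0$, and (ii) gives $Z=Z'$. In either event
$Y$ and $Y'$ have the same size and the same sum, so $Y=Y'$.

Suppose that $(j,y_1)=(h-1,-u)$. Then $r=h$ and $r'=1$, and $\Delta b=\kappa$
by \eqref{eq:kappa}. By \eqref{eq:y},
$\Delta a_i=e_i-(h-1)D-Ly_i$ for every $i$. Multiplying by $m^{i-1}$ and
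summing, we find that $\Delta a$ belongs to the set $E$ in \eqref{eq:E}. This
contradicts (iii).
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a finite $B_h$ set $S\subseteq\N^d$ \emph{admissible} if
$S(x)\le|A_0|+cx^{d/h}$ for all $x\ge0$. We construct admissible sets
$A_0=S_0\subset S_1\subset\cdots$ and integers $1=D_0<D_1<\cdots$.

Given $S_{k-1}\subseteq[1,n]^d$, choose $D_k>\max(hn,D_{k-1})$ so large that
\begin{equation}\label{eq:D}
 c(D_k-1)^{d/h}\ge k\,(|S_{k-1}|+1).
\end{equation}
Since $c\le(h^{d-1}K)^{-1/h}$, Proposition~\ref{prop:block} with $q$ large
gives $B\subseteq[D_k,N]^d$ such that $S_{k-1}\cup B$ is a $B_h$ set and
$|B|\ge(c-1/k)N^{d/h}$. List $B$ in nondecreasing order of maximum norm. Let
$S_k$ be the union of $S_{k-1}$ with the longest initial segment of this list
that keeps the union admissible. By \eqref{eq:D} the segment is nonempty.

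If the segment is all of $B$, put $N_k=N$. Otherwise let $N_k$ be the norm of
the first omitted point. In the latter case $S_k\subseteq[1,N_k]^d$, and
adding the omitted point would violate admissibility at some $x\ge N_k$, so
$|S_k|+1>cN_k^{d/h}$. In both cases
\[
 N_k\ge D_k,\qquad S_k(N_k)\ge(c-1/k)N_k^{d/h}-1.
\]

The increasing union $A=\bigcup_kS_k$ is a $B_h$ set containing $A_0$.
Admissibility and the last display give $\limsup A(x)/x^{d/h}=c$. Points added
at stage $k$ or later have norm at least $D_k$. Hence
$A(D_k-1)=|S_{k-1}|\le(c/k)(D_k-1)^{d/h}$, and the lower limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supp}(a)]
We follow Wang and Yang and use their exclusion lemma \cite[Lemma~6.1]{WY}. It
states that if $S\subseteq\N$ is a finite nonempty $B_h$ set and
$k\in\N\setminus S$, then one can adjoin $2h-1$ integers above any prescribed
bound to obtain a $B_h$ set $S'$ for which $S'\cup\{k\}$ is not a $B_h$ set.

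At the end of stage $k$ above, if $k\notin S_k$, enlarge $S_k$ by this lemma.
Use a bound $x\ge D_k$ with $cx^{1/h}\ge|S_k|+2h-1$. This preserves
admissibility and both limit calculations. Every positive integer now either
belongs to $A$ or cannot be adjoined to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supp}(b)]
It suffices to show that, along an infinite sequence of $q$, the block in
Proposition~\ref{prop:block} can be chosen with $|B\setminus\Omega|=o(q)$. We
can then use $B\cap\Omega$ in the proof of Theorem~\ref{thm:main}. We average
over the choices of $g$ and $\mu$ in Proposition~\ref{prop:digits}. Implied
constants may depend on anything fixed before $q$.

Fix $q_0\in\mathcal Q$, and let $q=q_0^k\in\mathcal Q$, where $k>q_0^h$ is a
prime tending to infinity. Write $M=M'M''$, where $M''$ is the largest divisor
of $M$ coprime to $q_0^h-1$. The quotient $(q^h-1)/(q_0^h-1)$ is congruent to
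$k$ modulo $q_0^h-1$, and so is coprime to $q_0^h-1$. Thus $M'\mid q_0^h-1$.
Modulo each prime $\rho\mid M''$ the number $q_0^h$ has order $k$, so
$\rho>k$. There are therefore $O(k/\log k)$ such primes, and
\[
 \sum_{\rho\mid M''}\frac1\rho=o(1),\qquad \varphi(M'')\gg M,
\]
where $\varphi$ is Euler's function.

Fix $f$ and $\theta$. By \eqref{eq:coprime} there is a unique $\xi$ in
$G=\F_{q^h}^\times/\F_q^\times$ with $\xi^{h-1}=f'(\theta)$, and there is an
integer $\kappa_0$ with $(h-1)\kappa_0\equiv\kappa\pmod M$. Neither depends on
$g$ or $\mu$. By \eqref{eq:tau} we have $\tau=\xi g^{-\kappa_0}$ in $G$, so
\eqref{eq:digits} gives
\begin{equation}\label{eq:log}
 (\theta+z)\xi^{-1}=g^{\,b(z)-\kappa_0}\quad\text{in }G.
\end{equation}
Katz's estimate \cite{Ka} states that
$|\sum_{z\in\F_q}\psi(\theta+z)|\le(h-1)\sqrt q$ for every nontrivial
character $\psi$ of $\F_{q^h}^\times$, whenever $\theta$ has degree $h$ over
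$\F_q$. By orthogonality, for each prime $\rho\mid M''$ the left side of
\eqref{eq:log} is a $\rho$th power in $G$ for at most $q/\rho+h\sqrt q$ values
of $z$. Hence, for all but $o(q)$ values of $z$, its order is a multiple of
$M''$. Call these values good.

Choose the generator $g$ uniformly at random. Its image is a uniformly random
generator of $G$. For good $z$, \eqref{eq:log} shows that $b(z)$ is uniformly
distributed on at least $\varphi(M'')\gg M$ values. Given $g$, fix $\tau,\nu$
and choose $\mu$ uniformly among the $\gg q$ values allowed by
Lemma~\ref{lem:weil}. This choice does not affect $b(z)$, and distinct values
of $\mu$ give distinct values of $a(z)$.

The point $\mathbf x(z)$ is a fixed injective function of $(a(z),b(z))$. So
for good $z$ it takes each value with probability $O(q^{-h})$. Only
$o(N^d)=o(q^h)$ points of $\{1,\dots,N\}^d$ lie outside $\Omega$. The expected
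size of $B\setminus\Omega$ is therefore $o(q)$, as required.
\end{proof}

\end{document}
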